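\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\labelenumi}{\rm(\theenumi)}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\F}{\mathbb F}
\newcommand{\End}{{\rm End}}
\newcommand{\diag}{{\rm diag}}

\begin{document}
\title{\bf Leonard triples of $q$-Racah type \\ and their bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Leonard triple $A,B,C$ of $q$-Racah type over an arbitrary field.
Terwilliger attached to it three invertible maps $W,W',W''$, each unique up
to a scalar factor. He proved that $W'W$, $W''W'$, $WW''$ commute with one
another and that their product is an explicit scalar. We give a short proof
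of this theorem, starting from the definition. Any two of $A,B,C$ are
self-adjoint for a bilinear form that is unique up to a scalar factor. We
observe that $W^2$, $(W')^2$, $(W'')^2$ carry these three forms around a
cycle, and that $A+B+C$ is self-adjoint halfway through each step. The first
fact makes the product a scalar, and the second gives the commutativity.
The value of the scalar comes from a divided difference.
\end{abstract}

\section{Introduction}

Our subject is a theorem of Terwilliger \cite{T} on Leonard triples, and we
start by recalling the objects involved. Throughout, $\F$ is any field and
$V$ is an $\F$-vector space of dimension $d+1$, where $d\geq 0$. We write
$\End(V)$ for the algebra of linear operators on $V$, and $I$ for its
identity. Two operators form a Leonard pair \cite{LP} if each has an
eigenbasis in which the other is irreducible tridiagonal. Curtin \cite{mlt}
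extended this notion to three operators. In a Leonard triple, each member has
an eigenbasis in which both remaining members are irreducible tridiagonal.
The triples of $q$-Racah type were classified by Huang \cite{huang}. They
depend on $d$ and on nonzero scalars $q,a,b,c$.
\medskip

\noindent For the Leonard triples $A,B,C$ that he called modular, Curtin
\cite{mlt,spin} found an invertible $W$ that commutes with $A$ and conjugates
$B$ to $C$. Terwilliger determined what remains of this for an arbitrary
triple of $q$-Racah type. His result has three parts.
\begin{enumerate}
\item Up to a nonzero scalar factor, there is exactly one invertible
$W\in\End(V)$ such that $W$ and $W^{-1}BW-C$ both commute with $A$.
The triples $B,C,A$ and $C,A,B$ give $W'$ and $W''$ in the same way.
\item The maps $W'W$, $W''W'$, $WW''$ are polynomials in $A+B+C$, and so they
commute with one another.
\item For the normalization in Definition \ref{def:W} below, their product is
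$(abc)^{-d}q^{d(d-1)}I$.
\end{enumerate}
These are Theorem 7.6, Corollary 13.3, and Theorems 13.4, 13.5 of \cite{T}.
There (i) is a short computation, and the difficulty lies in (ii) and (iii).
Trace formulae are used to describe $W^{-1}BW-C$, and this leads to tables for
conjugation by $W^{\pm1}$, $W^{\pm2}$ and their analogues. The tables are then
combined with the bidiagonal matrices from Huang's classification, the fact
that a Leonard pair generates $\End(V)$, and the $q$-Chu--Vandermonde
identity. The later paper \cite[Section~5]{tet} obtains the conjugation
formulae for a single $W$ without traces, in the setting of tridiagonal pairs.
For a family of modular examples, related identities are derived from
$R$-matrices in \cite{CVZ}.
\medskip

\noindent The proof given here needs none of these ingredients, and it quotes
no result from the literature. It rests on one observation, Lemma
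\ref{lem:key}. Suppose that $A$ and $B$ are self-adjoint for a bilinear form
$G$. Then $A+B+C$ is self-adjoint for the form $GW$, while $C$ and $A$ are
self-adjoint for the form $GW^2$. Three applications of this observation
bring us back to a multiple of $G$, so $W^2(W'')^2(W')^2$ is a scalar. The
forms met halfway differ from one another by $WW''$, $W''W'$, $W'W$, so these
maps commute with $A+B+C$. No formula involving $q$ enters this argument.
To identify the scalar we need the leading coefficient of one interpolating
polynomial, and we find it by induction.
\medskip

\noindent Several ideas are borrowed. From \cite{T} we take the proof of (i),
the use of $A+B+C$ and of a cyclic vector for it, and the device of reading
the scalar from a corner entry. Symmetrizing matrices are classical; see
\cite{TZ}. The form attached to a Leonard pair, or equivalently its
antiautomorphism, is a standard tool \cite[Section~6]{survey}, and an open
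problem in \cite{survey} concerns the three antiautomorphisms of a Leonard
triple. For totally bipartite modular triples, Nomura and Terwilliger
\cite[Proposition~17.11]{NT} write the automorphism that cycles $A,B,C$ as a
product of two antiautomorphisms. To our knowledge, Lemma \ref{lem:key} and
the resulting proof for general triples are new.
\medskip

\noindent Sections 2 and 3 collect facts about scalars and matrices, and
Section 4 gives the definitions. Parts (i), (ii), (iii) are proved in
Sections 5, 6, 7, respectively.

\section{Preliminaries about the eigenvalues}

Take nonzero $a,q\in\F$ with $q^4\neq1$, and put
\begin{equation}
\label{eq:th}
\theta_i=aq^{2i-d}+a^{-1}q^{d-2i},\qquad
t_i=(-1)^ia^{-i}q^{i(d-i)}\qquad(0\leq i\leq d).
\end{equation}
In this section we suppose that $\theta_0,\ldots,\theta_d$ are distinct.
Observe that
\begin{equation}
\label{eq:ratio}
t_0t_d=(-a)^{-d},\qquad\qquad
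t_i/t_{i-1}=-a^{-1}q^{d-2i+1}\quad(1\leq i\leq d).
\end{equation}
Replacing $(a,q)$ by $(a^{-1},q^{-1})$ fixes each $\theta_i$ and inverts each
$t_i$.

\begin{lemma}
\label{lem:adj}
If $|i-j|=1$, then
$q\theta_i-q^{-1}\theta_j=-(q^2-q^{-2})\,t_j/t_i$.
\end{lemma}
\begin{proof}
For $j=i-1$ both sides equal $(q^2-q^{-2})aq^{2i-d-1}$. For $j=i+1$ both sides
equal $(q^2-q^{-2})a^{-1}q^{d-2i-1}$.
\end{proof}

\begin{lemma}
\label{lem:diff}
Let $0\leq i<j\leq d$ and $n=j-i$. Then $q^n\neq q^{-n}$, and
\[
t_{i+1}t_j-t_it_{j-1}=\frac{q^{n-1}}{q^n-q^{-n}}\,t_it_j(\theta_j-\theta_i).
\]
In particular $t_i+t_{i+1}\neq0$ for $0\leq i<d$.
\end{lemma}
\begin{proof}
Put $z=aq^{i+j-d}-a^{-1}q^{d-i-j}$. By (\ref{eq:th}) and (\ref{eq:ratio}),
\[
0\neq\theta_j-\theta_i=(q^n-q^{-n})z,\qquad\qquad
\frac{t_{i+1}}{t_i}-\frac{t_{j-1}}{t_j}=q^{n-1}z.
\]
Eliminating $z$ gives the identity. For $n=1$ it shows that
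$t_{i+1}^2\neq t_i^2$.
\end{proof}

\noindent The next lemma is used only for the value of the scalar. For
$0\leq n\leq d$ put
\[
\gamma_n(q)=\prod_{k=1}^n\frac{q^{k-1}}{q^k-q^{-k}}.
\]
Comparing factors, we see that
\begin{equation}
\label{eq:gamma}
\gamma_d(q)=(-1)^dq^{d(d-1)}\gamma_d(q^{-1}).
\end{equation}

\begin{lemma}
\label{lem:lead}
Let $e\in\{1,-1\}$, and let $f\in\F[x]$ be the polynomial of degree at most
$d$ with $f(\theta_k)=t_k^{2e}$ for $0\leq k\leq d$. Then the coefficient of
$x^d$ in $f$ is $(-a)^{-ed}\gamma_d(q^e)$.
\end{lemma}
\begin{proof}
By the comment after (\ref{eq:ratio}) we may take $e=1$. For
$0\leq i\leq j\leq d$ and $n=j-i$, let $f_{ij}$ be the polynomial of degree at
most $n$ with $f_{ij}(\theta_k)=t_k^2$ for $i\leq k\leq j$. Its coefficient of
$x^n$ is a divided difference, which we call $\kappa_{ij}$. We claim that
$\kappa_{ij}=\gamma_n(q)t_it_j$. This is clear for $n=0$. For $n\geq1$ we have
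Neville's recurrence
\[
(\theta_j-\theta_i)f_{ij}=(x-\theta_i)f_{i+1,j}-(x-\theta_j)f_{i,j-1},
\]
since the two sides have degree at most $n$ and agree at
$\theta_i,\ldots,\theta_j$. Compare the coefficients of $x^n$, and use
induction and Lemma \ref{lem:diff}:
\[
(\theta_j-\theta_i)\kappa_{ij}
=\gamma_{n-1}(q)(t_{i+1}t_j-t_it_{j-1})
=\gamma_n(q)\,t_it_j(\theta_j-\theta_i).
\]
This proves the claim, and the case $i=0$, $j=d$ is the lemma.
\end{proof}

\section{Preliminaries about linear algebra}

Once a basis $v_0,\ldots,v_d$ of $V$ has been chosen, we identify an operator
$X$ with its matrix, so that $Xv_j=\sum_iX_{ij}v_i$. We call $X$
\emph{irreducible tridiagonal} if $X_{ij}=0$ for $|i-j|>1$ and $X_{ij}\neq0$
for $|i-j|=1$.

\begin{lemma}
\label{lem:tri}
Let $X$ be irreducible tridiagonal in the basis $v_0,\ldots,v_d$.
\begin{enumerate}
\item If $f\in\F[x]$ has degree at most $d$, then the $(d,0)$-entry of $f(X)$
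is $X_{10}X_{21}\cdots X_{d,d-1}$ times the coefficient of $x^d$ in $f$.
\item Every operator that commutes with $X$ is a polynomial in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\leq k\leq d$, the vector $X^kv_0$ equals
$X_{10}X_{21}\cdots X_{k,k-1}v_k$ plus a combination of $v_0,\ldots,v_{k-1}$.
This gives (i), and shows that these $d+1$ vectors form a basis. Suppose that
$Y$ commutes with $X$, and choose a polynomial $f$ with $Yv_0=f(X)v_0$. Then
$Y$ and $f(X)$ agree on every $X^kv_0$, so $Y=f(X)$.
\end{proof}

\noindent By a \emph{form} we mean a bilinear map $G:V\times V\to\F$. For
$X\in\End(V)$, let $GX$ be the form $(u,v)\mapsto G(u,Xv)$. We say that $G$
\emph{symmetrizes} $X$ if $G(Xu,v)=G(u,Xv)$ for all $u,v\in V$. These notions
do not depend on a basis. Given a basis, we identify $G$ with the matrix
whose $(i,j)$-entry is $G(v_i,v_j)$. Then $GX$ is the matrix product, $G$ is
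nondegenerate when its matrix is invertible, and $G$ symmetrizes $X$ exactly
when $X^{\sf T}G=GX$.

\begin{lemma}
\label{lem:form}
Let $A,X\in\End(V)$, and suppose that in some basis $A$ is diagonal with
distinct diagonal entries.
\begin{enumerate}
\item A form $G$ symmetrizes both $A$ and $X$ if and only if in this basis
$G=\diag(g_0,\ldots,g_d)$ with $g_iX_{ij}=g_jX_{ji}$ for all $i\neq j$.
\item If $X$ is irreducible tridiagonal in this basis, then these forms are
the scalar multiples of one nondegenerate form.
\end{enumerate}
\end{lemma}
\begin{proof}
The $(i,j)$-entry of $A^{\sf T}G-GA$ is $(A_{ii}-A_{jj})G_{ij}$, so $G$
symmetrizes $A$ if and only if $G$ is diagonal. For diagonal $G$, the
$(i,j)$-entry of $GX-X^{\sf T}G$ is $g_iX_{ij}-g_jX_{ji}$. This proves (i).
In (ii) the conditions reduce to $g_i=g_{i-1}X_{i-1,i}/X_{i,i-1}$ for
$1\leq i\leq d$.
\end{proof}

\begin{lemma}
\label{lem:two}
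Let $G$ be a nondegenerate form and $X,Y\in\End(V)$. If $G$ and $GY$ both
symmetrize $X$, then $Y$ commutes with $X$.
\end{lemma}
\begin{proof}
We have $GYX=X^{\sf T}GY=GXY$, and $G$ can be cancelled.
\end{proof}

\section{Leonard triples of $q$-Racah type}

Fix nonzero $q,a,b,c\in\F$ with $q^4\neq1$. Define $\theta_i,t_i$ by
(\ref{eq:th}). Define $\theta'_i,t'_i$ and $\theta''_i,t''_i$ by the same
formulae, with $a$ replaced by $b$ and $c$ respectively. We suppose that each
of the three sequences $\{\theta_i\}_{i=0}^d$, $\{\theta'_i\}_{i=0}^d$,
$\{\theta''_i\}_{i=0}^d$ has distinct terms.

\begin{definition}
\label{def:LT}
Operators $A,B,C\in\End(V)$ form a \emph{Leonard triple of $q$-Racah type}
with parameters $a,b,c$ if the following conditions hold.
\begin{enumerate}
\item In some basis, called an \emph{$A$-basis}, we have
$A=\diag(\theta_0,\ldots,\theta_d)$ and $B,C$ are irreducible tridiagonal.
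\item In some basis $B=\diag(\theta'_0,\ldots,\theta'_d)$ and $C,A$ are
irreducible tridiagonal.
\item In some basis $C=\diag(\theta''_0,\ldots,\theta''_d)$ and $A,B$ are
irreducible tridiagonal.
\item Each of the following is a scalar multiple of $I$:
\[
A+\frac{qBC-q^{-1}CB}{q^2-q^{-2}},\quad
B+\frac{qCA-q^{-1}AC}{q^2-q^{-2}},\quad
C+\frac{qAB-q^{-1}BA}{q^2-q^{-2}}.
\]
\end{enumerate}
\end{definition}

\begin{note}
In \cite[Assumption~5.1, Definition~5.4]{T} the three scalars in (iv) are
prescribed, and further inequalities are imposed on $a,b,c$. We need neither.
So Definition \ref{def:LT} covers every triple considered there.
\end{note}

\noindent From now on $A,B,C$ is a triple as in Definition \ref{def:LT}. Then
$B,C,A$ is again such a triple, with parameters $b,c,a$. We refer to this as
the \emph{cyclic symmetry}.

\section{The element $W$}

\begin{definition}
\label{def:W}
Let $W$ be the operator that acts as $t_i$ on the $\theta_i$-eigenspace of
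$A$, for $0\leq i\leq d$. Likewise, let $W'$ act as $t'_i$ on the
$\theta'_i$-eigenspace of $B$, and let $W''$ act as $t''_i$ on the
$\theta''_i$-eigenspace of $C$.
\end{definition}

\noindent These are the maps of \cite[Definition~8.1]{T}. They are invertible,
and the cyclic symmetry sends $W,W',W''$ to $W',W'',W$.

\begin{lemma}
\label{lem:BC}
In an $A$-basis, $C_{ij}=(t_j/t_i)B_{ij}$ for all $i\neq j$.
\end{lemma}
\begin{proof}
The last operator in Definition \ref{def:LT}(iv) has $(i,j)$-entry zero, so
\[
C_{ij}=-\frac{q\theta_i-q^{-1}\theta_j}{q^2-q^{-2}}\,B_{ij}.
\]
If $|i-j|=1$, apply Lemma \ref{lem:adj}. Otherwise $B_{ij}=C_{ij}=0$.
\end{proof}

\begin{theorem}
\label{thm:one}
For an invertible $X\in\End(V)$ the following hold.
\begin{enumerate}
\item $A$ commutes with $X$ and $X^{-1}BX-C$ if and only if $X\in\F W$.
\item $B$ commutes with $X$ and $X^{-1}CX-A$ if and only if $X\in\F W'$.
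\item $C$ commutes with $X$ and $X^{-1}AX-B$ if and only if $X\in\F W''$.
\end{enumerate}
\end{theorem}
\begin{proof}
By the cyclic symmetry it is enough to prove (i). In an $A$-basis, the
operators that commute with $A$ are the diagonal ones. Let
$X=\diag(x_0,\ldots,x_d)$. By Lemma \ref{lem:BC},
\[
(X^{-1}BX-C)_{ij}=\Bigl(\frac{x_j}{x_i}-\frac{t_j}{t_i}\Bigr)B_{ij}
\qquad(i\neq j).
\]
All of these entries vanish if and only if $x_j/x_i=t_j/t_i$ whenever
$|i-j|=1$. This says that $X$ is a multiple of $W$.
\end{proof}

\section{The elements $W'W$, $W''W'$, $WW''$}

Put $S=A+B+C$, and observe that the cyclic symmetry fixes $S$. In an
$A$-basis, Lemma \ref{lem:BC} gives
\begin{equation}
\label{eq:SC}
t_iS_{ij}=(t_i+t_j)B_{ij},\qquad\qquad
t_i^2C_{ij}=t_it_jB_{ij}\qquad(i\neq j).
\end{equation}
The point is that $t_i+t_j$ and $t_it_j$ are symmetric in $i,j$.

\begin{lemma}
\label{lem:key}
Suppose that a form $G$ symmetrizes $A$ and $B$. Then $GW$ symmetrizes $S$,
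and $GW^2$ symmetrizes $C$ and $A$.
\end{lemma}
\begin{proof}
Work in an $A$-basis. By Lemma \ref{lem:form}(i), $G=\diag(g_0,\ldots,g_d)$
and $g_iB_{ij}$ is symmetric in $i,j$. By (\ref{eq:SC}), so are
$g_it_iS_{ij}$ and $g_it_i^2C_{ij}$. Now apply Lemma \ref{lem:form}(i) to the
diagonal forms $GW$ and $GW^2$, whose entries are $g_it_i$ and $g_it_i^2$.
\end{proof}

\begin{proposition}
\label{prop:cycle}
There exists $\lambda\in\F$ such that $W^2(W'')^2(W')^2=\lambda I$. Moreover,
each of $WW''$, $W''W'$, $W'W$ commutes with $S$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:form}(ii), some nondegenerate form $G$ symmetrizes $A$ and
$B$. Apply Lemma \ref{lem:key} to the triples $(A,B,C)$, $(C,A,B)$, $(B,C,A)$,
$(A,B,C)$ in turn. This gives the four rows of the table below, in which every
form is nondegenerate.
\[
\begin{array}{l|c|l}
\mbox{form}&\mbox{it symmetrizes}&\mbox{form symmetrizing $S$}\\
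\hline
G&A,B&GW\rule{0pt}{2.6ex}\\
GW^2&C,A&GW^2W''\\
GW^2(W'')^2&B,C&GW^2(W'')^2W'\\
GW^2(W'')^2(W')^2&A,B&GW^2(W'')^2(W')^2W
\end{array}
\]
By Lemma \ref{lem:form}(ii), the last form in the left column is $\lambda G$
for some $\lambda\in\F$. Cancelling $G$ gives the first assertion. Going down
the right column, we multiply on the right by $WW''$, then by $W''W'$, then by
$W'W$. So the second assertion follows from Lemma \ref{lem:two}.
\end{proof}

\begin{theorem}
\label{thm:two}
The maps $W'W$, $W''W'$, $WW''$ are polynomials in $A+B+C$. They commute with
one another, and their product is $\lambda I$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:diff} we have $t_i+t_j\neq0$ for $|i-j|=1$. So by
(\ref{eq:SC}), $S$ is irreducible tridiagonal in an $A$-basis. By Proposition
\ref{prop:cycle} and Lemma \ref{lem:tri}(ii), the three maps are polynomials
in $S$, and hence they commute. Finally,
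\[
(WW'')(W''W')(W'W)=W^{-1}\bigl(W^2(W'')^2(W')^2\bigr)W=\lambda I.\qedhere
\]
\end{proof}

\section{The value of the product}

It remains to find the scalar $\lambda$ from Proposition \ref{prop:cycle}.

\begin{theorem}
\label{thm:three}
We have $\lambda=(abc)^{-d}q^{d(d-1)}$. Thus
\[
(W'W)(W''W')(WW'')=(W'')^2(W')^2W^2=(abc)^{-d}q^{d(d-1)}I.
\]
\end{theorem}
\begin{proof}
In an $A$-basis, we compare the $(d,0)$-entries in the equation
\begin{equation}
\label{eq:corner}
W^2(W'')^2=\lambda(W')^{-2}.
\end{equation}
Put $\beta=B_{10}B_{21}\cdots B_{d,d-1}$, which is nonzero. By Lemma
\ref{lem:BC}, the corresponding product for $C$ is $\beta t_0/t_d$.

Apply Lemma \ref{lem:lead} with $a$ replaced by $c$ and by $b$. It expresses
$(W'')^2$ as a polynomial in $C$, and $(W')^{-2}$ as a polynomial in $B$. These
polynomials have degree at most $d$, and their coefficients of $x^d$ are
$(-c)^{-d}\gamma_d(q)$ and $(-b)^d\gamma_d(q^{-1})$ respectively. Since $W^2$ is
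diagonal with last entry $t_d^2$, Lemma \ref{lem:tri}(i) and (\ref{eq:corner})
give
\[
t_0t_d\,(-c)^{-d}\gamma_d(q)\,\beta=\lambda\,(-b)^d\gamma_d(q^{-1})\,\beta.
\]
Substituting $t_0t_d=(-a)^{-d}$ and using (\ref{eq:gamma}), we obtain
$\lambda=(abc)^{-d}q^{d(d-1)}$. The displayed identities now follow from
Theorem \ref{thm:two} and Proposition \ref{prop:cycle}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CVZ}
N.~Cramp\'e, L.~Vinet, M.~Zaimi.
Braid group and $q$-Racah polynomials.
arXiv:2106.02416.

\bibitem{mlt}
B.~Curtin.
Modular Leonard triples.
{\em Linear Algebra Appl.} 424 (2007) 510--539.

\bibitem{spin}
B.~Curtin.
Spin Leonard pairs.
{\em Ramanujan J.} 13 (2007) 319--332.

\bibitem{huang}
H.-W.~Huang.
The classification of Leonard triples of QRacah type.
{\em Linear Algebra Appl.} 436 (2012) 1442--1472; arXiv:1108.0458.

\bibitem{NT}
K.~Nomura, P.~Terwilliger.
Totally bipartite tridiagonal pairs.
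arXiv:1711.00332.

\bibitem{TZ}
O.~Taussky, H.~Zassenhaus.
On the similarity transformation between a matrix and its transpose.
{\em Pacific J. Math.} 9 (1959) 893--896.

\bibitem{LP}
P.~Terwilliger.
Two linear transformations each tridiagonal with respect to an eigenbasis of
the other.
{\em Linear Algebra Appl.} 330 (2001) 149--203.

\bibitem{survey}
P.~Terwilliger.
Two linear transformations each tridiagonal with respect to an eigenbasis of
the other; an algebraic approach to the Askey scheme of orthogonal polynomials.
arXiv:math/0408390.

\bibitem{T}
P.~Terwilliger.
Leonard triples of $q$-Racah type.
arXiv:1609.05488. Published as {\em Leonard triples of $q$-Racah type and their
pseudo intertwiners}; our numbering follows the arXiv text.

\bibitem{tet}
P.~Terwilliger.
Tridiagonal pairs of $q$-Racah type and the $q$-tetrahedron algebra.
arXiv:2006.02511.

\end{thebibliography}

\end{document}
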